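\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\del}{\partial}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cD}{{\cal D}}

\title{Noncommutative QED on $R^4$ with arbitrary integer charges:\\
ultraviolet, infrared and chiral aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the one-loop analysis of noncommutative QED from charges $0,\pm1$ to all integer charges. The gauge symmetry acts linearly on matter, and no Seiberg--Witten map or Wilson line is used. First we classify the matter fields with bounded, unitary transformation laws. They are tensors of integer charge, and only the known ones have finitely many components. For each charge $Q$ we then give an action, linear in the gauge field, which describes one light fermion and a massive tower. The vacuum polarization is obtained in closed proper-time form. Its infrared logarithm has $Q-1$ times the weight of the ultraviolet one, and its infrared pole has order $2Q$. For $Q\ge2$ the model is an effective theory. Finally, the triangle anomaly is proportional to $Q$, $Q^2$ or $Q^3$, depending on the external momenta. All three terms can be cancelled, so chiral noncommutative U(1) theories exist. The smallest such sets contain seven Weyl fermions.
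\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

On Moyal space every vertex carries a momentum-dependent phase. The phase softens nonplanar diagrams in the ultraviolet (UV) and makes them singular in the infrared (IR) \cite{Filk,MRS}. Hayakawa \cite{Hayakawa} worked out the one-loop consequences for U(1) gauge theory with electrons (NC-QED). The usual counterterms suffice. The vacuum polarization has an IR pole (see also \cite{MST}) and an IR logarithm, and the logarithm matches the UV divergence for the gauge loop but not for the electron loop. His analysis covers only the charges $0,\pm1$, because no other matter field was found. In particular he asked for a counterpart of the second-rank antisymmetric tensor. From the same restriction he concluded that anomaly cancellation leaves no chiral theory.

The restriction became the no-go theorem of Ref.~\cite{nogo}, which considers transformations by $*$-multiplication. It has been evaded with the Seiberg--Witten map \cite{SW} and with semi-infinite Wilson lines \cite{Wilson}. Both devices are nonpolynomial in the gauge field. In the Seiberg--Witten approach the anomaly conditions are the commutative ones \cite{BMR}. For linearly transforming fields the anomalies were computed in Refs.~\cite{GBM,Martin}. Chiral models with several gauge factors can be anomaly free at nonzero noncommutative momentum \cite{Martin,IK}, but a nonplanar anomaly survives where that momentum vanishes \cite{AS,ALT}.

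This paper treats linear matter in general. We show that the no-go theorem holds, with no ansatz for the transformation law, for fields with finitely many components, and that it fails for fields with infinitely many. The new fields have any integer charge and need only one light mode. We compute their UV and IR singularities, of which the electron loop of Ref.~\cite{Hayakawa} is the case $Q=1$. We then build chiral theories with a single U(1) whose triangle anomaly cancels at all momenta. To our knowledge these results are new. The classification rests on the Kirillov--Olshanski theorem \cite{KO} and on the known relation between the noncommutative gauge group and the unitary group of a Hilbert space \cite{Harvey}. We obtain a light chiral mode as a lowest Landau level, as is done for magnetized extra dimensions and intersecting fuzzy branes \cite{Landau}.

In Sec.~\ref{sec:basic} we state the classification and construct the action. Sec.~\ref{sec:pert} derives the vacuum polarization and its UV divergence, and Sec.~\ref{sec:IR} its IR singularities. Chiral theories are the subject of Sec.~\ref{sec:chiral}, and Sec.~\ref{sec:conc} is a summary. The Appendix proves the classification and the heat kernel limit used for the anomaly.

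%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matter Fields and Classical Action}
\label{sec:basic}

As in Ref.~\cite{Hayakawa}, only one spatial plane is noncommutative: $[x^2,x^3]_*=i\theta^{23}=i\theta$ with $\theta>0$. We use Euclidean signature. The indices are $\alpha=0,\dots,3$, $\mu=0,1$ ($\parallel$) and $a=2,3$ ($\perp$), and $\tilde k^a=\theta^{ab}k_b$. A function $f$ is represented by the Weyl-ordered operator $f(x_\parallel,X)$ on $H=L^2(R)$, where $[X^a,X^b]=i\theta^{ab}$. The operators $p_2=X^3/\theta$ and $p_3=-X^2/\theta$ satisfy
\begin{equation}
 [p_a,f]=-i\del_af,\qquad [p_2,p_3]=i/\theta,\qquad k\cdot X=\tilde k\cdot p .
\end{equation}
The gauge field transforms as $A\to U*A*U^{-1}+iU*\del U^{-1}$, and $F_{\alpha\beta}=\del_\alpha A_\beta-\del_\beta A_\alpha-i[A_\alpha,A_\beta]_*$.

We first say what a matter field is. At fixed $x_\parallel$, each spinor component of $\Psi$ is a vector in $L^2(R^2)\otimes{\cal I}$. The separable Hilbert space ${\cal I}$ labels the components, and translations act on the first factor. A gauge parameter acts at every $x_\parallel$ by the same rule,
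\begin{equation}
 \delta\Psi=i\rho(\lambda)\Psi,\qquad
 \rho(\lambda)=\int\frac{d^2k}{(2\pi)^2}\,\hat\lambda(k)V(k).
\end{equation}
We require that $V(k)$ raise the momentum by $k$, be weakly continuous in $k$, and obey
\begin{equation}
\begin{split}
 &V(k)^\dagger=V(-k),\qquad \|V(k)\|\le v_0<\infty,\\
 &[V(k),V(l)]=-2i\sin\left(\tfrac12k_a\theta^{ab}l_b\right)V(k+l).
\end{split}
\label{eq:axioms}
\end{equation}
Thus $\int\Psi^\dagger\Psi$ is invariant, the vertex is bounded, and the gauge algebra closes. The charge operator is $V(0)$. The Appendix proves the following classification.

{\it Every such field is a direct sum of tensor representations $S_R(H)\otimes S_{R'}(\bar H)$, with multiplicities. Here $S_R$ denotes tensors with the symmetry of the Young diagram $R$. The charge of a summand is the integer $|R|-|R'|$. If $\dim{\cal I}<\infty$, only the singlet, $H$, $\bar H$ and $H\otimes\bar H$ occur.}

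Fractional charges are therefore impossible, and a charge $|Q|\ge2$ needs infinitely many components. We now show that all but one of these components can be heavy.

Let $Q\ge1$; negative charges follow by conjugation. Take $\Psi$ in $H^{\otimes Q}\otimes H'$. We call the $Q$ copies of $H$ strands and write $f^{(i)}=f(x_\parallel,X_i)$ for $f$ acting on strand $i$. The gauge transformation is
\begin{equation}
 \Psi\to U^{(1)}\cdots U^{(Q)}\Psi,\qquad \rho(\lambda)=\sum_i\lambda^{(i)} .
\label{eq:gauge}
\end{equation}
The inert factor $H'$ carries an irreducible pair $p'_a$ with $[p'_2,p'_3]=-iQ/\theta$. Let $\zeta^s$, $s=1,\dots,Q-1$, be an orthonormal basis of the vectors in $R^Q$ with zero sum, so that
\begin{equation}
 d_{ij}\equiv\sum_s\zeta^s_i\zeta^s_j=\delta_{ij}-\frac1Q .
\end{equation}
Define $P_\mu=-i\del_\mu$ and
\begin{equation}
 P_a=p'_a+\sum_ip^{(i)}_a,\qquad
 \xi^s_a=\sum_i\zeta^s_ip^{(i)}_a,\qquad
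 x^a=\frac1Q\sum_iX_i^a+\frac{\theta^{ab}P_b}{2Q}.
\end{equation}
The $x^a$ and $P_a$ are ordinary canonical pairs. They commute with the $\xi$'s, which obey $[\xi^s_2,\xi^{s'}_3]=i\delta^{ss'}/\theta$. Hence $\Psi$ is a field on $R^4$ with values in the space ${\cal I}$ of $Q-1$ oscillators. A plane wave on strand $i$ becomes
\begin{equation}
 W_i(k)=e^{ik\cdot x}\,e^{i\tilde k\cdot P/2Q}\,e^{i\tilde k\cdot\eta_i},
 \qquad \eta_i=\sum_s\zeta_i^s\xi^s,
\label{eq:W}
\end{equation}
and $V(k)=\sum_iW_i(k)$ satisfies (\ref{eq:axioms}).

For $Q=2$ we have $V(k)=2e^{ik\cdot x}e^{i\tilde k\cdot P/4}\cos(\tilde k\cdot\xi/\sqrt2)$. Exchanging the strands sends $\xi$ to $-\xi$, so the odd oscillator levels transform among themselves. They form the second-rank antisymmetric tensor asked for in Ref.~\cite{Hayakawa}.

To write the action, let $M$ run over the $2Q+2$ labels $\alpha$ and $(s,a)$, and fix a constant $\kappa>0$. For a four-vector $n$ put $(c_in)_\alpha=n_\alpha$ and $(c_in)_{sa}=\kappa\zeta_i^sn_a$. Define
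\begin{equation}
 Y=Y^0-a,\qquad Y^0=(P_\alpha,\kappa\xi^s_a),\qquad a=\sum_ic_iA^{(i)} .
\end{equation}
Each $Y_M$ is a linear combination of $P_\mu-\sum_iA^{(i)}_\mu$, $p^{(i)}_a-A^{(i)}_a$ and $p'_a$. Each of these transforms by conjugation under (\ref{eq:gauge}). With $2Q+2$ Dirac matrices $\Gamma^M$, the action
\begin{equation}
 S=\int d^4x\left[\frac1{4g^2}F_{\alpha\beta}*F_{\alpha\beta}+\bar\Psi(i\cD+m)\Psi\right],
 \qquad \cD=\Gamma^MY_M,
\label{eq:action}
\end{equation}
is therefore gauge invariant and translation invariant. For $Q=1$ it is NC-QED. Likewise $\Phi^\dagger Y^2\Phi$ is an invariant kinetic term for a scalar, and for $Q=2$ it can be restricted to the antisymmetric tensor.

We shall use the relations
\begin{equation}
 W_i(k)^{-1}Y^0W_i(k)=Y^0+c_ik,\qquad
 \cD^2=Y^2+\frac i2\Gamma^M\Gamma^N{\cal F}_{MN},
\label{eq:rel}
\end{equation}
where
\begin{equation}
 {\cal F}={\cal B}+\sum_i(c_i\otimes c_i)F^{(i)},\qquad
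 {\cal B}_{s2,s3}=-{\cal B}_{s3,s2}=B\equiv\kappa^2/\theta .
\end{equation}
The other entries of ${\cal B}$ vanish. For $A=0$,
\begin{equation}
 \cD_0^2=P^2+B\sum_s(2n_s+1-\sigma_s),\qquad
 \sigma_s=-i\Gamma^{s2}\Gamma^{s3}=\pm1,
\end{equation}
with $n_s=0,1,\dots$. There is exactly one internal zero mode, with all $n_s=0$ and $\sigma_s=1$. It is a Dirac fermion of mass $m$, and every other mode has squared mass at least $m^2+2B$. On the zero mode the chirality
\begin{equation}
 \Gamma_*=\gamma_5\prod_s\sigma_s,\qquad \gamma_5=-\Gamma^0\Gamma^1\Gamma^2\Gamma^3,
\end{equation}
reduces to $\gamma_5$. By (\ref{eq:W}) the photon vertex of this mode is
\begin{equation}
 Q\,\gamma^\alpha\,e^{i\tilde k\cdot p/2Q}\,e^{-(1-1/Q)\theta k_\perp^2/4},
\label{eq:light}
\end{equation}
which tends to the ordinary vertex of charge $Q$ as $\theta\to0$. The charge ratios of the electron and the quarks, for example, are realized by $-3,2,-1$.

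%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbation Theory for Arbitrary Charge}
\label{sec:pert}

The photon and ghost rules are those of NC-QED. The matter field has the propagator $(i\cD_0+m)^{-1}$ and a single vertex, $\sum_i\Gamma\cdot(c_i\epsilon)\,W_i(k)$ for polarization $\epsilon$. A fermion loop is planar when all photons are attached to the same strand. For $Q\ge2$ the loop therefore has a nonplanar part, which the electron loop lacks.

\subsection{Two point function of photon}

Take $m>0$. With a gauge invariant proper-time cutoff, the loop contributes
\begin{equation}
 \frac12\int_{1/\Lambda^2}^\infty\frac{dt}te^{-tm^2}\Tr e^{-t\cD^2}
\end{equation}
to the effective action. After $A\to gA$ we write its quadratic part as $\frac12\int\frac{d^4k}{(2\pi)^4}\Pi^{\alpha\beta}A_\alpha(k)A_\beta(-k)$. The calculation parallels that of QED in a constant magnetic field \cite{Tsai}. With $U_1=\{\cD_0,\Gamma\cdot a\}$, the second-order part of the trace is
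\begin{equation}
 \frac{t^2}2\int_0^1du\,\Tr U_1e^{-ut\cD_0^2}U_1e^{-(1-u)t\cD_0^2}
 -t\Tr(\Gamma\cdot a)^2e^{-t\cD_0^2}.
\label{eq:second}
\end{equation}
By (\ref{eq:rel}), strand $i$ contributes to $U_1$ the operator
\begin{equation}
 \Big(c_i\epsilon\cdot(2Y^0-c_ik)+\tfrac12[\Gamma\cdot c_ik,\Gamma\cdot c_i\epsilon]\Big)W_i(k).
\end{equation}

All the traces are Gaussian. Put
\begin{equation}
 z=Bt,\qquad v=1-2u,\qquad C=\frac{\cosh vz}{\cosh z},\qquad S=\frac{\sinh vz}{\sinh z}.
\end{equation}
The free trace per unit volume is $4(4\pi t)^{-2}\coth^{Q-1}z$. The contractions for one oscillator, with no sum over $a$, are
\begin{equation}
\begin{split}
 &\langle\xi_a(u)\xi_a(0)\rangle=\frac{\cosh vz}{2\theta\sinh z},\qquad
 \langle\Gamma^{sa}(u)\Gamma^{sa}(0)\rangle=C,\\
 &\langle\Gamma^{s2}(u)\Gamma^{s3}(0)\rangle=iS\tanh z .
\end{split}
\end{equation}
The plane waves $W_i(k)$ and $W_j(-k)$ then give the factor
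\begin{equation}
\begin{split}
 E_{ij}&=\exp\left[-tu(1-u)k^2-\tfrac12\theta k_\perp^2L_{ij}\right],\\
 L_{ij}&=(1-\delta_{ij})\coth z+d_{ij}\frac{\cosh z-\cosh vz}{\sinh z}.
\end{split}
\label{eq:E}
\end{equation}
Abbreviating $d=d_{ij}$, we have $\del_uE_{ij}=-t(vk^2+\kappa^2k_\perp^2dS)E_{ij}$.

First let $\epsilon$ be a unit vector in the $(0,1)$-plane. The orbital parts of the two vertices give $2/t+v^2(\epsilon\cdot k)^2$, and the spin parts give $k^2+\kappa^2k_\perp^2dC-(\epsilon\cdot k)^2$. The term $2/t$ combines with the contact term of (\ref{eq:second}) through
\begin{equation}
 \int_0^1du\,[E_{ij}(u)-E_{ij}(0)]=\frac12\int_0^1du\,v\,\del_uE_{ij}.
\end{equation}
The result is
\begin{equation}
 \epsilon\cdot\Pi\cdot\epsilon=\frac{g^2}{8\pi^2}\int_{1/\Lambda^2}^\infty\frac{dt}t\,
 e^{-tm^2}\coth^{Q-1}\!z\,\sum_{i,j=1}^Q\int_0^1du\,E_{ij}N_{ij},
\label{eq:Pi}
\end{equation}
with
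\begin{equation}
 N^\parallel_{ij}=(1-v^2)\left[k^2-(\epsilon\cdot k)^2\right]+\kappa^2k_\perp^2d\,(C-vS).
\label{eq:Npar}
\end{equation}

Next let $\epsilon=\tilde k/|\tilde k|$. The two vertices now have the expectation values $\pm i\kappa^2|k_\perp|(L_{ij}-d_{ii}\tanh z)$. The first term comes from contracting $\xi$ with the plane waves, and the second from the spin. The connected orbital and spin contractions are respectively
\begin{equation}
 \frac2t\Big(1+\kappa^2d\,\frac{z\cosh vz}{\sinh z}\Big),\qquad
 (k^2+\kappa^2k_\perp^2dC)(1+\kappa^2dC)-\kappa^4k_\perp^2d^2S^2\tanh^2\!z .
\end{equation}
The first equals $-t^{-1}\del_u(v+\kappa^2dS)$. On integrating it by parts, the boundary term cancels the contact term $-t(1+\kappa^2d)E_{ij}(0)$. We obtain (\ref{eq:Pi}) with
\begin{equation}
\begin{split}
 N^\perp_{ij}={}&\kappa^4k_\perp^2\left[(L_{ij}-d_{ii}\tanh z)^2-d^2S^2\tanh^2\!z\right]\\
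 &+(k^2+\kappa^2k_\perp^2dC)(1+\kappa^2dC)
 -(vk^2+\kappa^2k_\perp^2dS)(v+\kappa^2dS).
\end{split}
\label{eq:Nperp}
\end{equation}

There are two simple checks. For $Q=1$ we have $d=L=0$, and (\ref{eq:Pi}) is the QED result with divergence $(g^2/12\pi^2)k^2\ln\Lambda^2$ for transverse $\epsilon$. For $z\to\infty$ at $|v|<1$ we have $L_{ij}\to1-1/Q$, and both integrands reduce to that of QED times the squared form factor of (\ref{eq:light}).

\subsection{Ultraviolet divergence}

For $i\ne j$ and $k_\perp\neq0$, the term $\coth z$ in $L_{ij}$ cuts off the region $t\to0$. Only the $Q$ planar terms diverge. Their integrand is a Laurent series in $t$ whose coefficients are polynomials in $k$, so the divergence is local.

Take $\epsilon$ in the $(0,1)$-plane and orthogonal to $k$, and call (\ref{eq:Pi}) $\Pi_\parallel$. At order $k_\perp^0$ its logarithmic divergence is $Q\,\varphi(k_\parallel^2)\ln\Lambda^2$, where
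\begin{equation}
 \varphi(k^2)=\frac{g^2k^2}{2\pi^2}\int_0^1du\,u(1-u)
 \Big[\coth^{Q-1}(Bt)\,e^{-t(m^2+u(1-u)k^2)}\Big]_{t^0}.
\label{eq:phi}
\end{equation}
The bracket denotes the coefficient of $t^0$. The polynomial $\varphi$ has degree exactly $Q$ in $k^2$, so counterterms with $2Q$ derivatives are needed. Thus (\ref{eq:action}) is not renormalizable by the counterterms of NC-QED when $Q\ge2$. It is an effective theory, like a gauge theory with Kaluza--Klein towers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infrared Aspects}
\label{sec:IR}

We now remove the cutoff in the $Q(Q-1)$ nonplanar terms and let $k_\perp\to0$ at fixed $k_\parallel$. The singularities come from $t$ of the order of
\begin{equation}
 t_0=\frac{\theta k_\perp^2}{2B}=\frac{\tilde k^2}{2\kappa^2}.
\end{equation}

\subsection{Logarithmic singularity}

Near $t=0$ the nonplanar integrand of $\Pi_\parallel$ has the form $t^{-1}e^{-t_0/t}\sum_{n\ge1-Q}f_nt^n$, with $f_n$ polynomial in $k_\perp^2$. The integral $\int_0^Tdt\,t^{n-1}e^{-t_0/t}$ has no logarithm for $n<0$. For $n\ge0$ its logarithmic term is $-(-t_0)^n\ln t_0/n!$. At order $k_\perp^0$ the logarithm therefore comes from $f_0$ at $k_\perp=0$. By (\ref{eq:E}) and (\ref{eq:Npar}), this coefficient is the same for $i\neq j$ as for $i=j$. Hence
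\begin{equation}
 \Pi_\parallel\big|_{\rm log}=\varphi(k_\parallel^2)\left[Q\ln\Lambda^2-Q(Q-1)\ln\tilde k^2\right]
\label{eq:log}
\end{equation}
at order $k_\perp^0$.

The UV weight is $Q$ and the IR weight is $Q(Q-1)$. Their sum is $Q^2$, the weight in commutative QED. The two cases contrasted in Ref.~\cite{Hayakawa} obey the same sum rule. The electron has weights $1$ and $0$, so it produces no IR logarithm. For a neutral adjoint field the two weights are opposite, which is the UV--IR correspondence found there for the gauge loop.

\subsection{Pole singularity}

The quantities $C$, $S$ and $L_{ij}\tanh z$ are bounded. Thus $N^\perp_{ij}=\kappa^4k_\perp^2L_{ij}^2+O(k^2)$ uniformly in $t$ and $u$. On rescaling $t$ by $t_0$, the leading nonplanar term of (\ref{eq:Pi}) becomes
\begin{equation}
 \frac{g^2}{8\pi^2}Q(Q-1)\kappa^4k_\perp^2\int_0^\infty\frac{dt}t\,(Bt)^{-Q-1}e^{-t_0/t}.
\end{equation}
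The $O(k^2)$ remainder contributes only $O(k_\perp^{2-2Q})$, as do the components (\ref{eq:Npar}). Evaluating the integral, we find
\begin{equation}
 \frac{\tilde k\cdot\Pi\cdot\tilde k}{\tilde k^2}\simeq
 \frac{g^2}{\pi^2}\,2^{Q-2}\,Q(Q-1)\,Q!\;
 \frac{\kappa^4\theta^{Q-1}}{(\tilde k^2)^{Q}} .
\label{eq:pole}
\end{equation}
In the same convention the gauge and ghost loops give the tachyonic pole $-2g^2/(\pi^2\tilde k^2)$ \cite{Hayakawa,MST,Ruiz}, which electrons do not modify at one loop. For $Q\ge2$ the pole (\ref{eq:pole}) has the opposite sign and a higher order. It therefore reverses the sign of the leading one-loop singularity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl Fermions and Chiral Theories}
\label{sec:chiral}

Set $m=0$ and restrict $\Psi$ to $\Gamma_*=\chi=\pm1$. The spectrum is one massless Weyl fermion together with massive Dirac fermions. Conjugation reverses both the chirality and the charge of the massless mode. A set of such fields is therefore described by the integers $q_f=\chi_fQ_f$, and it is chiral if this list is not symmetric under $q\to-q$.

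We define the one-loop determinant by the covariant method \cite{cov}, as a power series in $A$. Let $D$ be the restriction of $\cD$ to $\Gamma_*=\chi$, and let $\delta_h$ be the variation of $A$ along $h$. Put
\begin{equation}
 J_A(h)=\Tr\,\delta_hD\,D^{-1}e^{-tDD^\dagger},\qquad
 (\ln\det D)_t=\int_0^1ds\,J_{sA}(A).
\end{equation}
Differentiating and integrating by parts in $s$ gives the gauge variation
\begin{equation}
 \delta_\lambda(\ln\det D)_t=-\chi\Big[i{\cal A}_t(\lambda)
 +\int_0^1ds\,s\,\Omega_t(\delta_\lambda A,A)\big|_{sA}\Big].
\label{eq:var}
\end{equation}
The first term is $J_A(\delta_\lambda A)$ and the second comes from the curl of $J$:
\begin{equation}
\begin{split}
 {\cal A}_t(\lambda)&=\Tr\Gamma_*\rho(\lambda)e^{-t\cD^2},\\
 \Omega_t(h_1,h_2)&=t\int_0^1du\,\Tr\Gamma_*\,\delta_{h_1}\cD\,e^{-ut\cD^2}\,
 \delta_{h_2}\cD\,e^{-(1-u)t\cD^2}.
\end{split}
\label{eq:traces}
\end{equation}

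To state the limit $t\to0$, introduce anticommuting symbols $dy^M$ and write ${\cal B}=B\sum_sdy^{s2}dy^{s3}$. Regard $F$ and $h$ on strand $i$ as forms in
\begin{equation}
 \omega_i^\mu=dy^\mu,\qquad \omega_i^a=dy^a+\kappa\sum_s\zeta_i^s\,dy^{sa}.
\end{equation}
The Appendix establishes the following rule:
\begin{equation}
 \lim_{t\to0}{\cal A}_t(\lambda)=\frac1{4\pi^2B^{Q-1}}\int d^4x\,
 \big[\rho(\lambda)\,e^{\cal F}\big]_{\rm top}.
\label{eq:rule}
\end{equation}
Here ``top'' is the coefficient of the product of all $dy^M$. Fields on the same strand are multiplied with the $*$-product, and {\it a term is kept only if the total transverse momentum $K_{i\perp}$ on every strand vanishes}. The same rule holds for $\Omega_t$, with $\rho(\lambda)$ replaced by the two one-forms $h_1,h_2$. They are ordered among the $F$'s with weights that do not depend on $Q$.

Since ${\cal B}^Q=0$, the fields must supply a form of degree at least four. If the degree is exactly four, ${\cal B}^{Q-1}$ uses up all the $dy^{sa}$. Then $\omega^a_i$ can be replaced by $dy^a$, and $B$ and $\kappa$ cancel from (\ref{eq:rule}).

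Suppose first that $\lambda$ and $A$ are Schwartz functions on $R^4$. If the fields occupy two or more strands, the condition $K_{i\perp}=0$ holds only on a set of momenta of measure zero. Hence all fields lie on one strand. That strand has only four one-forms, so
\begin{equation}
 \lim_{t\to0}{\cal A}_t(\lambda)=\frac{Q}{32\pi^2}\int d^4x\,
 \epsilon^{\alpha\beta\gamma\delta}\,\lambda*F_{\alpha\beta}*F_{\gamma\delta}.
\label{eq:linear}
\end{equation}
The limit of $\Omega_t$ is likewise $Q$ times its value for the electron. {\it For decaying fields the anomaly is linear in the charge}, and it cancels when $\sum_fq_f=0$. The set $(2,-1,-1)$ is already an example.

Ref.~\cite{Hayakawa} demands more, namely that the triangle cancel for every configuration of momenta. The exceptional configurations are also where the anomaly of Refs.~\cite{AS,ALT} resides. Take three plane waves with total momentum zero, and count the assignments to strands that pass the rule.
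\begin{itemize}
\item If no transverse momentum vanishes, all three waves must share a strand. There are $Q$ assignments.
\item If exactly one vanishes, that wave is free and the other two must share a strand. There are $Q^2$ assignments.
\item If all vanish, there are $Q^3$ assignments.
\end{itemize}
Each assignment gives the triangle anomaly of the electron, which is not identically zero in any of the three cases. The triangle term of (\ref{eq:var}) therefore cancels for all momenta if and only if
\begin{equation}
 \sum_fq_f=0,\qquad \sum_fq_f|q_f|=0,\qquad \sum_fq_f^3=0 .
\label{eq:cond}
\end{equation}
The first and third equations coincide with the gravitational and cubic conditions of a commutative U(1) theory. The second has no commutative analogue.

These conditions also remove the terms of higher order in $A$. Let $\lambda$ and $A$ each be the sum of a Schwartz function on $R^4$ and a Schwartz function of $x_\parallel$ alone. We call the latter central. Terms with only central fields are understood per unit transverse area.

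As before, all noncentral factors must lie on one strand. The strand of each central factor is summed freely. Such a factor is at most linear in $\omega_i^a$, because its $F_{23}$ vanishes. Since $\sum_i\zeta_i^s=0$, the sum multiplies it by $Q$ and replaces $\omega^a_i$ by $dy^a$. Only the six one-forms $dy^\mu$, $dy^a$, $\omega_i^a$ remain, so the degree is four or six.
\begin{itemize}
\item A term of degree four has three factors. Its coefficient is $Q$, $Q^2$ or $Q^3$.
\item A term of degree six has four factors. At least two are central, since they must supply $dy^2dy^3$. The noncentral ones supply $\omega^2_i\omega^3_i$, which replaces one factor of ${\cal B}$ with relative weight $\theta d_{ii}$. With two central factors the coefficient is $Q^3d_{ii}=Q^3-Q^2$. With three, the remaining factor is $\int d^2x_\perp F_{23}=0$.
\end{itemize}
Every term is thus a combination of $Q$, $Q^2$ and $Q^3$ with $Q$-independent coefficients. Under (\ref{eq:cond}), the sum of (\ref{eq:var}) over the fermions tends to zero at every order in $A$.

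It remains to solve (\ref{eq:cond}). The positive charges and the moduli of the negative charges must have equal power sums up to degree three. This is the Prouhet--Tarry--Escott problem \cite{PTE}. A chiral solution is
\begin{equation}
 (q_f)=(3,4,7,-1,-1,-6,-6),
\label{eq:seven}
\end{equation}
for which both groups have the power sums $14$, $74$ and $434$.

No chiral solution has fewer than seven charged fields. To see this, remove the pairs $(q,-q)$. Let the two groups have $r\le r'$ members, with $r\geq1$ and $r+r'\le6$.
\begin{itemize}
\item If $r'\le3$, Newton's identities show that the groups coincide.
\item If $r=1<r'$, the first two conditions are incompatible, because the square of a sum of positive numbers exceeds the sum of their squares.
\item If $(r,r')=(2,4)$, call the members $m_1,m_2$ and $n_1,\dots,n_4$. Then $x^2(x-m_1)(x-m_2)$ and $\prod_j(x-n_j)$ differ by a constant. The first has a critical point at $x=0$, whereas all critical points of the second are positive.
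\end{itemize}

For fields with finitely many components, the classification leaves only $q_f=\pm1$ and the self-conjugate singlet and adjoint. Then (\ref{eq:linear}) forces the theory to be vector-like. The conclusion of Ref.~\cite{Hayakawa} holds throughout that class, and (\ref{eq:seven}) shows that it fails outside it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
\label{sec:conc}

Under the assumptions (\ref{eq:axioms}), noncommutative gauge invariance restricts charges to integers, and every integer occurs. The further restriction to $0,\pm1$ comes from requiring finitely many components. The action (\ref{eq:action}) describes one light fermion of any charge with a single photon vertex.

Its vacuum polarization (\ref{eq:Pi}) gives the UV--IR relation (\ref{eq:log}) and the pole (\ref{eq:pole}) for all $Q$. Its triangle anomaly cancels at all momenta exactly under (\ref{eq:cond}), and these conditions have chiral solutions.

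The price is the massive tower, which makes the models with $Q\ge2$ nonrenormalizable. All our quantum statements concern the one-loop fermion determinant with one noncommutative plane. We have not studied higher loops or a UV completion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

\subsection*{Classification of matter fields}

We use the Kirillov--Olshanski theorem \cite{KO} in the following form. Let $U_\infty(H)$ be the group of unitaries $U$ with $U-1$ compact, in the norm topology. Every continuous unitary representation of $U_\infty(H)$ is a direct sum of the mutually inequivalent irreducible representations $S_R(H)\otimes S_{R'}(\bar H)$. Our main task is to derive norm continuity from (\ref{eq:axioms}).

For a Schwartz function $f$ on the plane, put $|f|_1=\int d^2k\,|\hat f(k)|/(2\pi)^2$. Then $\|\rho(f)\|\le v_0|f|_1$, and $\rho$ preserves commutators and adjoints. Let $\hat n$ be the oscillator number operator on $H$, and $e_{ij}=|i\rangle\langle j|$ the matrix units in its eigenbasis. The finite truncations of a Schwartz operator converge to it in the Schwartz topology.

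Set $w=e^{-\beta\hat n}$ and $f_k=w^{1/2}e^{ik\cdot X}w^{1/2}$. The Fourier transform of $f_k$ is a thermal oscillator correlator,
\begin{equation}
 \hat f_k(l)=\frac{2\pi\theta}{1-e^{-\beta}}
 \exp\Big[-\frac\theta4\Big((k^2+l^2)\coth\frac\beta2-\frac{2k\cdot l}{\sinh(\beta/2)}\Big)\Big].
\label{eq:fk}
\end{equation}
Integration over $l$ gives
\begin{equation}
 |f_k|_1=\frac2{1+e^{-\beta}}\,e^{-\frac14\theta k^2\tanh(\beta/2)} .
\end{equation}
The functions $(\theta/2\pi)^{1/2}\langle i|e^{ik\cdot X}|j\rangle$ are orthonormal in $L^2(d^2k)$. For any unit vector $\psi$ it follows that
\begin{equation}
 \sum_{i,j}e^{-\beta(i+j)}\|\rho(e_{ij})\psi\|^2
 =\frac\theta{2\pi}\int d^2k\,\|\rho(f_k)\psi\|^2\le4v_0^2\coth\frac\beta2 .
\end{equation}
Taking $\beta=1/N$, we bound the quadratic Casimir of $u(N)$:
\begin{equation}
 \sum_{i,j<N}\rho(e_{ij})^\dagger\rho(e_{ij})\le v_1N,\qquad v_1=12e^2v_0^2 .
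\label{eq:casimir}
\end{equation}

Decompose $\rho$ under $SU(N)$ and take the spectral decomposition of the central generator of $u(N)$. The highest weights $\ell_1\ge\dots\ge\ell_N$ are real, with integer differences. Let $\bar\ell=\ell_{\lceil N/2\rceil}$, which is a median and so minimizes $\sum_i|\ell_i-x|$. The Casimir eigenvalue satisfies
\begin{equation}
 \sum_i\ell_i^2+\sum_{i<j}(\ell_i-\ell_j)\ge\frac N2\sum_i|\ell_i-\bar\ell| .
\end{equation}
Thus $\sum_i|\ell_i-\bar\ell|\le2v_1$. The representation with highest weight $(\ell_i-\bar\ell)$ lies in a product of at most $2v_1$ fundamental and antifundamental representations. For $N\times N$ matrices $f$ we therefore have
\begin{equation}
 \rho(f)=\bar\ell_N\Tr f+\rho_N(f),\qquad\|\rho_N(f)\|\le2v_1\|f\| .
\label{eq:split}
\end{equation}
Here $\rho_N$ integrates to $U(N)$, and $\bar\ell_N$ is a self-adjoint operator commuting with it.

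Apply (\ref{eq:split}) to the truncation of $w=f_0$ and let $N\to\infty$ at fixed $\beta$. This gives $\limsup\|\bar\ell_N\|\Tr w\le2v_0+2v_1$. Since $\Tr w\to\infty$ as $\beta\to0$, we get $\|\bar\ell_N\|\to0$.

The spectrum of $\rho(e_{00})$ lies within $\|\bar\ell_N\|$ of the integers for every $N$, so it is integral. Then $\bar\ell_N=\rho(e_{00})-\rho_N(e_{00})$ also has integer spectrum, and it vanishes for large $N$. Hence $\rho$ integrates to a representation $\varpi$ of $\bigcup_NU(N)$. Every $U\in U(N)$ equals $e^{if}$ with $\|f\|\le\frac\pi2\|U-1\|$, so
\begin{equation}
 \|\varpi(U)-1\|\le\pi v_1\|U-1\| .
\end{equation}
Thus $\varpi$ extends continuously to the closure $U_\infty(H)$, and the Kirillov--Olshanski theorem applies.

By continuity, $\rho(f)$ is the tensor action of $f$ for every Schwartz $f$. As $\beta\to0$, $f_k\to e^{ik\cdot X}$ strongly together with its adjoint, while (\ref{eq:fk}) gives $\rho(f_k)\to V(k)$ weakly. So $V(k)$ is the tensor action of $e^{ik\cdot X}$, and $V(0)=|R|-|R'|$ on each summand.

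Finally we count components. A translation acts on functions as conjugation by a Weyl operator on $H$. Its action on $\Psi$ differs from the tensor action of that operator by an operator commuting with all $V(k)$. By Schur's lemma, this operator acts only on the multiplicity spaces.

Put $n=|R|$ and $n'=|R'|$, with $n+n'\geq1$. Realize $H^{\otimes n}\otimes\bar H^{\otimes n'}$ as functions of $y_1,\dots,y_n,y'_1,\dots,y'_{n'}$. A Weyl operator shifts all the variables equally and multiplies by a phase depending on $\sum y-\sum y'$. We can therefore split off a factor $L^2(R^\nu)$ on which translations act trivially.
\begin{itemize}
\item If $n\ne n'$, take all differences of the variables, so that $\nu=n+n'-1$. The remaining coordinate is $\sum y-\sum y'$.
\item If $n=n'$, take the differences within each of the two groups, so that $\nu=2n-2$. The remaining coordinates are $\sum y$ and $\sum y'$.
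\end{itemize}
The permutations of the $y$'s and of the $y'$'s act only on $R^\nu$, linearly and faithfully. If $\nu\ge1$, generic orbits are free, so every Young projector has infinite rank on $L^2(R^\nu)$. The momentum spectrum then has infinite multiplicity, whereas on $L^2(R^2)\otimes{\cal I}$ its multiplicity is $\dim{\cal I}$. A field with finitely many components must have $\nu=0$. This leaves $(n,n')=(1,0),(0,1),(1,1)$, besides the singlet.

\subsection*{Limit of the heat kernel traces}

We adapt the power counting of the local index theorem \cite{Getzler}. Put $\Delta=(Y^0)^2$ and expand $e^{-t\cD^2}$ in the Duhamel series with the perturbation
\begin{equation}
 \cD^2-\Delta=\tfrac i2\Gamma^M\Gamma^N{\cal F}_{MN}-2a\cdot Y^0-[Y^0_M,a_M]+a^2 .
\end{equation}
A term with $j$ insertions is $(-t)^j$ times an integral over $s_0+\dots+s_j=1$, with factors $e^{-s_lt\Delta}$ between the insertions. Expand all fields in plane waves $W_i(k)$. The trace gives a momentum-conserving delta function times the reduced trace $\tau=\int\frac{d^4p}{(2\pi)^4}\Tr_{\cal I}$, for which
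\begin{equation}
 \tau(e^{-t\Delta})=(4\pi t)^{-2}(2\sinh Bt)^{1-Q}=O(t^{-Q-1}).
\end{equation}

The $W_i(k)$ are unitary, and $\|Y^0_Me^{-st\Delta/2}\|\le(st)^{-1/2}$ because $(Y_M^0)^2\le\Delta$. Apply H\"older's inequality for $\tau$ with exponents $1/s_l$. A term with $j$ insertions, $r$ of which contain the factor $a\cdot Y^0$, is then bounded by
\begin{equation}
 t^{j-r/2}\,\tau(e^{-t\Delta/2})\,\frac{\pi^{r/2}}{\Gamma(j+1-r/2)}
\label{eq:bound}
\end{equation}
times the sizes of the vertex coefficients. The last factor is the integral of the $r$ factors $s_l^{-1/2}$ over the simplex, and it makes the sum over $j$ converge. The bound depends on the external momenta only through the vertex coefficients. For the fields of Sec.~\ref{sec:chiral}, the limit may therefore be taken under the momentum integrals.

The Dirac trace with $\Gamma_*$ vanishes unless there are at least $Q+1$ insertions of $\Gamma\Gamma{\cal F}$. These supply $t^{Q+1}$, and each further insertion supplies at least $t^{1/2}$. Only the term with exactly $Q+1$ such insertions and no others survives. Its Dirac trace and simplex integral give $(2t)^{Q+1}[e^{\cal F}]_{\rm top}$.

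In that term, move all the $W$'s to the left. By (\ref{eq:rel}) this shifts $Y^0$ in each heat factor by a vector of order $k$. Duhamel's formula and the same estimate show that removing the shifts changes the result by $O(t^{1/2}|k|)$. The $W$'s on strand $i$ combine into their Moyal phase times $W_i(K_i)$, with $\sum_iK_i=0$. From (\ref{eq:W}) and the Gaussian oscillator trace,
\begin{equation}
 \Big|\tau\Big(\prod_iW_i(K_i)\,e^{-t\Delta}\Big)\Big|
 =\tau(e^{-t\Delta})\exp\Big[-\frac\theta4\coth(Bt)\sum_iK_{i\perp}^2\Big].
\end{equation}
The exponential tends to zero unless every $K_{i\perp}$ vanishes, and in that case $\prod_iW_i(K_i)=1$. Since $(2t)^{Q+1}\tau(e^{-t\Delta})\to1/(4\pi^2B^{Q-1})$, we obtain (\ref{eq:rule}).

In $\Omega_t$, the explicit factor $t$ and the two matrices $\Gamma^M$ in $\delta_{h_1}\cD$ and $\delta_{h_2}\cD$ count as one insertion of $\Gamma\Gamma{\cal F}$. The same estimates therefore apply. The constant form ${\cal B}$ commutes with all other forms and sums to $e^{\cal B}$. The remaining ordering weights are simplex volumes, which do not depend on $Q$.

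%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
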